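\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assu}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{exm}{Example}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Hel}{Hel}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\CLS}{C_{\mathrm{LS}}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}}

\title{Self-interacting approximation of mean field Langevin equilibria:\\
finite-time bounds, mixing rate and sharp bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study McKean--Vlasov gradient dynamics in which the law of the process is
replaced by an occupation measure with forgetting rate $\lambda$. For convex
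energies depending on finitely many moments, Du, Ren, Suciu and Wang bounded the
squared stationary error by $O(\lambda)$. We remove the finite-dimensional
hypothesis and prove the bound $O(e^{-\lambda t}+\lambda)$ at finite times. This
answers their open question and gives the rate $O(1/t)$ under annealing. We also
show that the process mixes at a rate of order $\lambda$, and that for smooth
energies the stationary position has relative entropy $O(\lambda^2)$. These
orders in $\lambda$ are optimal, and $\lambda$ must in general be small.
\end{abstract}

\section{Introduction}

This paper concerns the approximation of the invariant measure $m_*$ of the
McKean--Vlasov dynamics
\begin{equation}\label{eq:mkv}
\dd X_t=-\nabla V(\Law(X_t),X_t)\dd t+\dd B_t,\qquad V=\frac{\delta F}{\delta m},
\end{equation}
where $F$ is a convex functional of measures on $\R^d$, $B$ is a Brownian motion
and $\nabla$ acts on the space variable. Such dynamics model the noisy training
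of wide two-layer networks \cite{HRSS,NWS,Chizat}. Du, Ren, Suciu and Wang
\cite{DRSW} proposed to approximate $m_*$ with the one-particle process
\begin{equation}\label{eq:si}
\dd X_t=-\nabla V(m_t,X_t)\dd t+\dd B_t,\qquad
\dd m_t=\lambda(\delta_{X_t}-m_t)\dd t.
\end{equation}

For uniformly weighted occupation measures and two-body interactions on compact
manifolds, Bena\"im, Ledoux and Raimond \cite{BLR} described the long-time
behavior, and a central limit theorem was proved in \cite{BR}. Wasserstein rates
for the occupation measure on $\R^d$ were obtained in \cite{DJL,CP,ABCK}, when
the confinement dominates the interaction. The main theorem of \cite{DRSW}
allows strong convex interactions of the cylindrical form
$F(m)=\Phi(\langle\ell,m\rangle)$, with $\ell:\R^d\to\R^D$. It bounds the squared
\emph{stationary} error by $O(\lambda)$, with a constant linear in $D$. The
rate of convergence to stationarity proved there is exponentially small in
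$1/\lambda$. Bai, Lauri\`ere, Ren and Wang \cite{BLRW} recently obtained
analogous results for cylindrical mean field games on the torus. Their
constants involve norms of $\ell$ and $\Phi$ in place of $D$, and the error
order and convergence rate are as in \cite{DRSW}.

Three questions arise from \cite{DRSW}. Can the cylindrical structure be
removed? Does the error bound hold at finite times, as asked in the open
question there? Is the distance from $\Law(X)$ to $m_*$ of order $\sqrt\lambda$,
as in the theorem, or of order $\lambda$, as in the Gaussian example?

We answer the first two affirmatively in Theorem~\ref{thm:time}, with constants
polynomial in the data. Theorem~\ref{thm:erg} gives a mixing rate of order
$\lambda$. Theorem~\ref{thm:bias} and Example~\ref{ex:holder} settle the third
question: the order is $\lambda^{(1+\alpha)/2}$ when the Hessian of $\Phi$ is
$\alpha$-H\"older, and no better in general.

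The proof in \cite{DRSW} estimates the entropy of $X$ given
$\langle\ell,m\rangle$, which is where $D$ enters. We condition on the whole past
instead, and let the position relax while the measure is nearly frozen. Freezing
is a standard device in stochastic approximation \cite{BMP}. In that
finite-dimensional theory, the bias is known to be of the order of the step size
for smooth updates \cite{AG} and of its square root for nonsmooth ones
\cite{ZHCX}. Here the state is a measure and the energy is not strongly convex.
We telescope the random test function over windows of length $\lambda^{-1/2}$,
and absorb the errors using the co-coercivity of smooth convex functions. Our
relaxation estimate combines Girsanov's theorem with hypercontractivity, in the
spirit of \cite{AC}. The mixing proof follows the weak Harris scheme of
\cite{HMS,BKS}, with a distance adapted to fluctuations of size $\sqrt\lambda$.

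Section~\ref{sec:main} contains the results, and Section~\ref{sec:ex} two
examples showing their limits. Sections~\ref{sec:time}--\ref{sec:bias} contain
the proofs. The appendix treats energies defined only on probability measures.

\section{Main results}\label{sec:main}

Let $\mathcal M$ and $\mathcal M_0$ be the sets of signed measures on $\R^d$ with
finite second absolute moment and total mass $1$ and $0$, respectively. Let
$\mathcal P_2\subset\mathcal M$ be the probability measures. We write $[f]$ for
the Lipschitz constant of $f$, and $|h|_*=\sup_{[f]\le1}\langle f,h\rangle$ for
$h\in\mathcal M_0$. Thus $|m-m'|_*=W_1(m,m')$ on $\mathcal P_2$. The
$L^r(\mathbb P)$ norm is $\|\cdot\|_r$. The next two assumptions hold throughout.

\begin{assu}[Smooth convex energy]\label{a:F}
The functional $F:\mathcal M\to\R$ is convex. For each $m\in\mathcal M$ there is
a $C^1$ function $V(m)=V(m,\cdot)$, with gradient of at most linear growth, such
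that the derivative of $F$ at $m$ in any direction $h\in\mathcal M_0$ is
$\langle V(m),h\rangle$. Moreover $[V(m)-V(m')]\le M|m-m'|_*$.
\end{assu}

\begin{assu}[Uniform LSI]\label{a:lsi}
For $m\in\mathcal P_2$, the probability measure $\hat m\propto e^{-2V(m)}$ is well
defined and satisfies $H(\cdot|\hat m)\le\frac14\CLS I(\cdot|\hat m)$. Here $H$ is
the relative entropy and $I$ the relative Fisher information.
\end{assu}

We use the standard consequences of this inequality \cite[Chapters~5 and~9]{BGL}:
Herbst's bound, hypercontractivity, and Talagrand's inequality
$W_2^2(\cdot,\hat m)\le\CLS H(\cdot|\hat m)$. In particular,
\begin{equation}\label{eq:hat}
H(\hat m|\hat m')\le\CLS[V(m)-V(m')]^2,\qquad
W_2(\hat m,\hat m')\le\CLS[V(m)-V(m')].
\end{equation}
Up to a constant, $F(m)+\frac12\int m\log m$ is the sum of
$\frac12H(m|\hat\delta_0)$ and a nonnegative, convex, $W_1$-continuous term. It
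therefore has a unique minimizer $m_*$, characterized by $\hat m_*=m_*$. This is
the invariant measure of \eqref{eq:mkv}; see \cite{HRSS}. We put the origin at
the mean of $m_*$ and fix $K$ with $|\nabla V(m_*,x)|\le K(1+|x|)$. We may assume
$K,M,\CLS\ge1$.

The drift in \eqref{eq:si} is continuous with linear growth. By Girsanov's
theorem, \eqref{eq:si} has a unique weak solution from each point of
$\R^d\times\mathcal P_2$. It is Markov, and the law of $X$ on bounded intervals
is equivalent to Wiener measure. We write $h=m-m_*$ and set
\begin{gather*}
G(h)=F(m_*+h)-F(m_*)-\langle V(m_*),h\rangle,\qquad G'(h)=V(m_*+h)-V(m_*),\\
v(h)=\langle G'(h),h\rangle,\qquad S=1+|x|+|h|_*.
\end{gather*}
The values of $h$ and $S$ along the process are $h_t$ and $S_t$. The stationary
expectation of $v$ is the quantity estimated in \cite[Theorem~3]{DRSW}.

Let $\mathcal C_L$ be the class of convex functions $N$ on $\mathcal M_0$ whose
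derivative $N'(h)$ is a Lipschitz function on $\R^d$, with $N(0)=0$, $N'(0)=0$
and $[N'(h)-N'(k)]\le L|h-k|_*$. Then $G\in\mathcal C_M$. Also
$\frac12|\langle\ell,\cdot\rangle|^2\in\mathcal C_1$ for every $1$-Lipschitz map
$\ell$ into a Hilbert space.

The positive constants $C$, $c$, $\lambda_0$ depend only on $d,\CLS,M,K$ and may
change from line to line. Except in Theorem~\ref{thm:erg} and its proof, $C$,
$1/c$ and $1/\lambda_0$ are bounded by polynomials in these four numbers.

\begin{rem}[On the assumptions]
The hypotheses of \cite{DRSW} with $\Phi$ convex imply ours, with $M$ equal to the
constant $M_2$ there. Assumption~\ref{a:F} also covers
$F(m)=\langle U,m\rangle+\Phi(\langle\ell,m\rangle)$, where $U\in C^1$ has a
gradient of linear growth, $\ell$ is a $C^1$ Lipschitz map into a Hilbert space,
and $\Phi$ is convex with Lipschitz gradient. This includes smooth positive
definite two-body interactions and population risks of two-layer networks with
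Lipschitz features. No second derivative of $V$ in $x$ is needed.
\end{rem}

\subsection{Error at finite times}

\begin{thm}\label{thm:time}
Let $\lambda\le\lambda_0$ and $\gamma\in[0,1]$. In \eqref{eq:si}, replace
$\lambda$ by $\lambda_t=\lambda/(1+\gamma\lambda t)$, and put
\[
\Lambda_t=\int_0^t\lambda_s\dd s,\qquad
\varepsilon_t=\lambda_t\Bigl(1+\int_0^{\Lambda_t}e^{-(1-\gamma)u}\dd u\Bigr).
\]
Then, for all $t\ge0$,
\[
\E G(h_t)\le e^{-\Lambda_t}\E G(h_0)+C\varepsilon_t\E S_0^2.
\]
Moreover, for all $t\ge1$ and $N\in\mathcal C_1$,
\[
\E v(h_t)+\E N(h_t)+H(\Law(X_t)|m_*)\le C(e^{-\Lambda_t}+\varepsilon_t)\E S_0^2.
\]
\end{thm}

For $\gamma=0$ the error is $O(e^{-\lambda t}+\lambda)$. For $\gamma=1/2$ it is
$O(1/t)$. For $\gamma=1$ we obtain the uniformly weighted measure
$m_t=(m_0+\lambda\int_0^t\delta_{X_s}\dd s)/(1+\lambda t)$, and the error is
$O(t^{-1}\log t)$. The entropy bound also controls the squared $W_2$ and total
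variation distances.

\subsection{Ergodicity}

Let $\mathbb W$ be the transport distance associated with the cost
$\mathbf 1_{x\ne x'}+|x-x'|+W_1(m,m')$ on $\R^d\times\mathcal P_2$.

\begin{thm}\label{thm:erg}
For $\lambda\le\lambda_0$, the process \eqref{eq:si} has a unique stationary
measure $P^\lambda$, and
\[
\mathbb W\bigl(\Law(X_t,m_t),P^\lambda\bigr)\le
C\lambda^{-1/2}e^{-c\lambda t}\E S_0^2 .
\]
\end{thm}

The order of the rate is optimal. Indeed, when $F$ is linear, changing $m_0$ to
$m_0'$ changes $m_t$ by exactly $e^{-\lambda t}(m_0'-m_0)$.

\subsection{Bias of the stationary measure}

\begin{assu}[Expansion at equilibrium]\label{a:exp}
There are $\alpha\in[0,1]$, $M_3\ge0$, $N\in\mathcal C_1$ and a map
$a:\R^d\times\R^d\to\R^d$, Lipschitz in its second variable, such that
\[
|\nabla G'(h)(x)-\langle a(x,\cdot),h\rangle|\le M_3N(h)^{(1+\alpha)/2}
\qquad(x\in\R^d,\ h\in\mathcal P_2-m_*).
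\]
\end{assu}

For $\alpha=0$ this always holds, by \eqref{eq:conv} below. For two-body
interactions it holds with $\alpha=1$ and $M_3=0$. For the Hilbertian energies
above it holds when $\nabla^2\Phi$ is $\alpha$-H\"older.

\begin{thm}\label{thm:bias}
Let $\lambda\le\lambda_0$, $(X,m)\sim P^\lambda$ and $\rho=\Law(X)$. For every
$N\in\mathcal C_1$,
\begin{equation}\label{eq:stat}
\E S^4\le C,\qquad \|v(h)\|_2+\|N(h)\|_2+H(\rho|m_*)\le C\lambda.
\end{equation}
Furthermore,
\[
H(\rho|m_*)\le C(\lambda^2+J^2),\qquad
J=\sup_x|\E\nabla V(m,x)-\nabla V(\E m,x)|.
\]
Under Assumption~\ref{a:exp}, it follows that
$H(\rho|m_*)\le C(\lambda^2+M_3^2\lambda^{1+\alpha})$.
\end{thm}

For $\alpha=1$, the $W_2$ and total variation distances from $\rho$ to $m_*$ are
thus $O(\lambda)$. With Theorem~\ref{thm:erg}, total variation accuracy $\delta$
is reached in time $O(\delta^{-1}\log\delta^{-1})$. The Gaussian example of
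\cite{DRSW} has $\E v\asymp\lambda$ and $W_2(\rho,m_*)\asymp\lambda$, so both
orders are attained.

\begin{rem}[Comparison]
The bound \eqref{eq:stat} contains the orders in the first claim of
\cite[Theorem~3]{DRSW}, without $D$ and without assuming existence or moments of
$P^\lambda$. Our constants are less explicit and involve $K$. The second claim
there allows all $\lambda$ when
$M_1=\sup\ell(x)^\top\nabla^2\Phi(y)\ell(x)<\infty$. In that case $v\le4M_1$, and
Lemma~\ref{lem:relax} gives $H(\rho|m_*)\le C\E v$ for any stationary measure with
$\E S^2<\infty$. Hence the $O(\lambda)$ bounds extend to $\lambda>\lambda_0$. We
do not treat the third claim, which concerns concave energies.
\end{rem}

\section{Two examples}\label{sec:ex}

\begin{exm}[Optimality of each exponent]\label{ex:holder}
Let $d=1$, $\alpha\in[0,1]$, $Y=\int x\,m(\mathrm dx)$ and
\[
F(m)=\tfrac12\textstyle\int x^2m(\mathrm dx)+\Phi(Y),\qquad
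\Phi'(y)=\varphi(y)=(\tanh y_+)^{1+\alpha}.
\]
Then $m_*=\mathcal N(0,1/2)$ and Assumptions~\ref{a:F}--\ref{a:exp} hold, with
$a=0$ and $N=Y^2/2$. For $\alpha>0$ the hypotheses of \cite{DRSW} hold too. We
claim that $W_1(\rho,m_*)\ge c\lambda^{(1+\alpha)/2}$ for small $\lambda$.

The process $Z=Y+\lambda X$ satisfies
$\dd Z=-\lambda(Y+\varphi(Y))\dd t+\lambda\dd B$. Stationarity of $\E Z^2$ and
\eqref{eq:stat} give
\[
\lambda=2\E[Z(Y+\varphi(Y))]\le4\E Y^2+C\lambda^{3/2}.
\]
Since $\E Y^4\le C\lambda^2$, H\"older's inequality yields $\E|Y|\ge c\sqrt\lambda$.
Stationarity also gives $\E Y=\E X=-\E\varphi(Y)\ge-\E Y_+$, so that
$\E|Y|\le3\E Y_+$. Using $\tanh y\ge y-y^2$ for $y\ge0$ and Jensen's inequality,
\[
W_1(\rho,m_*)\ge|\E X|=\E\varphi(Y)\ge(\E\tanh Y_+)^{1+\alpha}
\ge c\lambda^{(1+\alpha)/2}.
\]
Hence $H(\rho|m_*)\asymp\lambda^{1+\alpha}$.
\end{exm}

\begin{exm}[Instability for larger $\lambda$]\label{ex:spiral}
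Identify $\R^2$ with $\mathbb C$. Let $\ell(x)=xe^{i\chi(|x|)}$, where $\chi$ is
smooth, constant near $0$, and equal to $2\log r$ for $r\ge1$. This map is
bi-Lipschitz and preserves area and modulus. Set
\[
F(m)=\tfrac12\textstyle\int|x|^2m(\mathrm dx)+232|Y|^2,\qquad
Y=\langle\ell,m\rangle.
\]
Then $\hat m$ is the image of $\mathcal N(-464Y,\frac12\mathrm{Id})$ under
$\ell^{-1}$. So our assumptions hold, as do those of \cite{DRSW}. We claim that
\emph{for $\lambda=1$ there is no stationary measure}.

Put $u=\ell(X-B)$ and $w=464Y/u$. In polar frames and for $|x|\ge1$,
$D\ell\,D\ell^\top$ is the matrix
$A=\left(\begin{smallmatrix}1&2\\2&5\end{smallmatrix}\right)$, which we view as a
real-linear map of $\mathbb C$. Also $|D^2\ell(x)|\le C/|x|$. While $w$ is
bounded and $|u|\ge2+2|B|$, we therefore have
\[
\dot u/u=-A(1+w)+O(|B|/|u|),\qquad
\dot w=464-w+w\,A(1+w)+O(|B|/|u|).
\]
Without the error terms, $w_0=4-10i$ is an equilibrium, and $-A(1+w_0)=15+40i$.
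The Jacobian at $w_0$ is
$\left(\begin{smallmatrix}8&98\\-42&-16\end{smallmatrix}\right)$, with negative
trace and positive determinant. Choose a small open ellipse $\mathcal O$ around
$w_0$ such that the field points strictly inward on its boundary and
$-\operatorname{Re}A(1+w)\ge2$ inside.

Suppose that initially $w\in\mathcal O$ and $|u|>L$, with $L$ large. The event
$\{|B_t|\le1+t\text{ for all }t\}$ has positive probability. On it, a continuity
argument shows that $w_t\in\mathcal O$ and $|u_t|\ge Le^t$ for all $t$.

This open set of initial states is reached from any state with positive
probability. Indeed, $X$ can follow closely a path with
$\ell(x_t)=e^{(15+40i)t}$ for $t\ge1$, and along this path
$464Y_t/\ell(x_t)\to464/(16+40i)=w_0$. Thus $|X_t|\to\infty$ with positive
probability from every state, which excludes a stationary measure.
\end{exm}

\section{Proof of Theorem~\ref{thm:time}}\label{sec:time}

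We first estimate the relaxation of a perturbed Langevin diffusion, then deduce
an averaging lemma. Convexity is used in the last subsection.

\subsection{Relaxation estimates}

Let $b$ be continuous with linear growth, and let $Q_t$ be the semigroup of the
diffusion with drift $b$. Consider
\begin{equation}\label{eq:Y}
\dd Y_t=(b(Y_t)+\beta_t)\dd t+\dd B_t,
\end{equation}
where $\beta$ is progressive and locally square integrable. For bounded
measurable $g$, write $g_t=\log Q_te^g$. Then
\begin{equation}\label{eq:gir}
g(Y_{s+t})=g_t(Y_s)+\int_s^{s+t}|\beta_r|^2\dd r+2\zeta,
\qquad\text{where }\E e^\zeta\le1.
\end{equation}
To see this, let
$Z^\pm=\exp(\pm\int\beta\cdot\mathrm dB-\frac12\int|\beta|^2)$, with integrals
over $[s,s+t]$. Then $e^{2\zeta}=Z^+\cdot Z^-e^{g(Y_{s+t})-g_t(Y_s)}$. The first
factor has expectation at most one. So does the second, by Girsanov's theorem
and localization. Cauchy--Schwarz gives \eqref{eq:gir}. In particular
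$\E\zeta\le0$, and $\|\zeta_+\|_4$ is bounded by a universal constant.

\begin{lem}\label{lem:relax}
Let $m\in\mathcal P_2$, and let $Y$ solve \eqref{eq:Y} with $b=-\nabla V(m)$ and
$Y_0=x$. Put $S=1+|x|+|m-m_*|_*$ and $t_0=1/(8K)$. For $t\ge t_0$,
\begin{equation}\label{eq:ent}
H(\Law(Y_t)|\hat m)\le Ce^{-ct}S^2+C\int_0^te^{-c(t-s)}\E|\beta_s|^2\dd s.
\end{equation}
If $m=m_*$, then for all $t\ge0$,
\begin{equation}\label{eq:mom}
\|Y_t\|_8\le Ce^{-ct}|x|+C\Bigl(1+\bigl\|\sup_{s\le t}|\beta_s|\bigr\|_8\Bigr).
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: Short times.}
Write $\mu=\hat m$. Since $|b(y)|\le K|y|+CS$, Gr\"onwall's lemma gives
\[
\sup_{s\le t_0}|Y_s|^2+\Xi\le
C\Bigl(S^2+\sup_{s\le t_0}|B_s|^2+\int_0^{t_0}|\beta|^2\Bigr),
\qquad \Xi=\int_0^{t_0}|b(Y_s)+\beta_s|^2\dd s.
\]
Herbst's bound on each coordinate and Jensen's inequality give
\begin{equation}\label{eq:herbst}
\int e^{|y|^2/(2d\CLS)}m_*(\mathrm dy)\le\sqrt2.
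\end{equation}
With \eqref{eq:hat}, this shows that $\mu$ gives mass at least $1/2$ to the
centered ball of radius $CS$. Its density is therefore at least $e^{-CS^2}$
somewhere in that ball. As $|V(m,y)-V(m,0)|\le K|y|^2+CS^2$, we get
$\mu(y)\ge e^{-2K|y|^2-CS^2}$. For the density $\nu$ of
$\mathcal N(x,t_0\mathrm{Id})$, it follows that $\int\nu^2/\mu\le e^{CS^2}$.
Apply \eqref{eq:gir} with Brownian motion as reference process, then
Cauchy--Schwarz. For bounded $f$ we find
\begin{equation}\label{eq:short}
f(Y_{t_0})\le\tfrac12\log\langle e^{2f},\mu\rangle+CS^2+\Xi+2\zeta',
\qquad\E e^{\zeta'}\le1.
\end{equation}

\step{Step 2: Entropy}
Let $H_t=H(\Law(Y_t)|\mu)$. Recall that
$H_t=\sup_g\{2\E g(Y_t)-\log\langle e^{2g},\mu\rangle\}$. By \eqref{eq:short},
$H_{t_0}\le CS^2+C\E\int_0^{t_0}|\beta|^2$.

The semigroup $Q_t$ is associated with the Dirichlet form
$\frac12\int|\nabla f|^2\dd\mu$; see \cite[Section~6.3]{FOT}. Gross's
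hypercontractivity theorem states that
\begin{equation}\label{eq:hyp}
q_t^{-1}\log\langle e^{q_tg_t},\mu\rangle\le\tfrac12\log\langle e^{2g},\mu\rangle,
\qquad q_t=1+e^{2t/\CLS}.
\end{equation}
Hence $\E g_t(Y_s)\le H_s/q_t+\frac12\log\langle e^{2g},\mu\rangle$. Taking
expectations in \eqref{eq:gir} and optimizing in $g$, we obtain
\[
H_{s+t}\le\frac2{q_t}H_s+2\E\int_s^{s+t}|\beta|^2 .
\]
The factor $2/q_t$ is at most $1$, and is less than $1/4$ for $t=\CLS$. Iteration
proves \eqref{eq:ent}.

\step{Step 3: Moments}
Let $m=m_*$, $t\ge t_0$, $q=q_{t-t_0}$ and $g(y)=\min(|y|^2/(4d\CLS),n)$. Apply
\eqref{eq:gir} on $[t_0,t]$, and \eqref{eq:short} to $f=\frac q2g_{t-t_0}$. By
\eqref{eq:hyp} and \eqref{eq:herbst},
\[
g(Y_t)\le1+\frac2q(CS^2+\Xi+2\zeta')+\int_{t_0}^t|\beta|^2+2\zeta.
\]
Take $L^4$ norms of positive parts and let $n\to\infty$. This gives
\[
\|Y_t\|_8\le Ce^{-t/\CLS}|x|
+C\Bigl(1+\sqrt{1+t}\,\bigl\|\sup_{s\le t}|\beta_s|\bigr\|_8\Bigr).
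\]
By Step 1 this also holds for $t\le t_0$. Choose $T\le C$ so that the coefficient
of $|x|$ is at most $1/2$ at $t=T$. Conditioning at multiples of $T$ and using
Minkowski's inequality gives \eqref{eq:mom}.
\end{proof}

\subsection{Averaging over one window}

In this subsection the initial state is deterministic, and the forgetting rate is
any continuous function with values in $(0,\lambda]$, where $\lambda\le\lambda_0$.
Set
\[
\tau=\lambda^{-1/2},\qquad S=S_0,\qquad\sigma=\sqrt\lambda\,S,\qquad
R=[G'(h_0)]\le MS.
\]
We will often use $e^{-c\tau}\le C\sqrt\lambda$. The Hellinger distance is defined
by $\Hel^2(\mu,\nu)=\int(\sqrt\mu-\sqrt\nu)^2$, and satisfies
$\Hel^2(\mu,\nu)\le H(\mu|\nu)$.

\begin{lem}\label{lem:window}
For $0\le s\le t\le\tau$,
\begin{gather}
\|X_t\|_8\le C(1+R+\sigma+e^{-ct}S),\qquad\|S_t\|_8\le CS,\label{eq:w1}\\
\bigl\||h_t-h_s|_*\bigr\|_8\le C\lambda(t-s)S\le C\sigma,\label{eq:w2}\\
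W_1(\Law(X_t),\hat m_0)+\Hel(\Law(X_t),\hat m_0)\le C(e^{-ct}S+\sigma).
\label{eq:w3}
\end{gather}
\end{lem}

\begin{proof}
Let $\delta=\|\sup_{t\le\tau}|h_t-h_0|_*\|_8$, which is finite by linear growth.
Apply \eqref{eq:mom} with $\beta_t=-\nabla G'(h_t)(X_t)$. We get
$\|X_t\|_8\le C(e^{-ct}S+1+R+\delta)$. Next,
\[
h_t-h_0=\int_0^t\lambda_se^{\Lambda_s-\Lambda_t}(\delta_{X_s}-m_0)\dd s,
\]
so $\delta\le C\lambda\tau(S+\delta)$. For small $\lambda_0$ this yields
$\delta\le C\sigma$, and \eqref{eq:w1} follows. Since
$|\dot h_t|_*\le C\lambda S_t$, so does \eqref{eq:w2}.

For $t\ge t_0$, apply \eqref{eq:ent} with $m=m_0$ and
$|\beta_s|\le M|h_s-h_0|_*$. Talagrand's inequality then gives \eqref{eq:w3}. For
$t<t_0$, use \eqref{eq:w1}, \eqref{eq:hat} and $\Hel\le\sqrt2$.
\end{proof}

\begin{lem}\label{lem:avg}
Let $(\psi_t)$ be an adapted family of Lipschitz functions with $\psi_0$
deterministic. Suppose that
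$\|[\psi_t-\psi_s]\|_2\le\omega\lambda(t-s)S$ for $s\le t\le\tau$. Then, for
$t\le\tau$,
\[
|\E\langle\psi_t,\delta_{X_t}-\hat m_t\rangle|
\le C[\psi_0](e^{-ct}S+\sigma)+C\omega\sigma^2.
\]
\end{lem}

\begin{proof}
Let $s_j=\min(j,t)$ for $0\le j\le\lceil t\rceil$. Put $\Delta_0=\psi_0$ and
$\Delta_j=\psi_{s_j}-\psi_{s_{j-1}}$, so that $\psi_t=\sum_j\Delta_j$. Each
$\Delta_j$ is $\mathcal F_{s_j}$-measurable. Restart the process at time $s_j$.
By \eqref{eq:w3}, \eqref{eq:w2} and \eqref{eq:hat},
\[
\bigl|\E[\langle\Delta_j,\delta_{X_t}-\hat m_t\rangle\mid\mathcal F_{s_j}]\bigr|
\le C[\Delta_j]\bigl(e^{-c(t-s_j)}+\sqrt\lambda\bigr)S_{s_j}.
\]
The term $j=0$ gives the first part of the bound. For $j\ge1$ we have
$\E([\Delta_j]S_{s_j})\le C\omega\sigma^2$. Finally,
$\sum_j(e^{-c(t-s_j)}+\sqrt\lambda)\le C$, because $t\le\lambda^{-1/2}$.
\end{proof}

\subsection{Proving the theorem}

By conditioning and convexity of the entropy, we may take the initial state
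deterministic.

\step{Step 1: Dissipation}
For $N\in\mathcal C_L$, let
$\mathcal B_N(k,h)=N(k)-N(h)-\langle N'(h),k-h\rangle$. We use the classical
co-coercivity inequalities
\begin{equation}\label{eq:coco}
\frac1{2L}[N'(k)-N'(h)]^2\le\mathcal B_N(k,h)\le\frac L2|k-h|_*^2.
\end{equation}
The upper bound follows by integration. For the lower one, write
\[
0\le\mathcal B_N(k+e,h)\le\mathcal B_N(k,h)+\langle N'(k)-N'(h),e\rangle
+\tfrac L2|e|_*^2
\]
and optimize over $e=s(\delta_y-\delta_{y'})$. Taking $h=0$ or $k=0$ in
\eqref{eq:coco} gives
\begin{equation}\label{eq:conv}
[N'(h)]^2\le2LN(h),\qquad\langle N'(h),h\rangle\ge N(h)+\frac1{2L}[N'(h)]^2.
\end{equation}
The first of these and \eqref{eq:coco} show that $\sqrt N$ is
$\sqrt{L/2}$-Lipschitz.

Fix $N\in\mathcal C_1$, and put $\Gamma=G+\kappa N\in\mathcal C_{M+1}$ with
$\kappa=1/(4M\CLS^2)$. For $m=m_*+h\in\mathcal P_2$,
\[
\langle G'(h),\hat m-m_*\rangle=-\tfrac12\bigl(H(\hat m|m_*)+H(m_*|\hat m)\bigr)\le0.
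\]
By \eqref{eq:hat},
\[
\kappa\langle N'(h),\hat m-m_*\rangle\le\kappa\CLS[N'(h)][G'(h)]
\le\frac\kappa4[N'(h)]^2+\frac1{4M}[G'(h)]^2.
\]
Combining these with \eqref{eq:conv}, we find
\begin{equation}\label{eq:diss}
\langle\Gamma'(h),\hat m-m_*-h\rangle\le-\Gamma(h)-\frac1{8M}[\Gamma'(h)]^2.
\end{equation}

\step{Step 2: Decay over one window}
Use the notation of the previous subsection, and write $\Gamma_t=\Gamma(h_t)$ and
$\Lambda=\Lambda_\tau$. Since $1/\lambda_t$ is $1$-Lipschitz,
$\lambda/2\le\lambda_t\le\lambda$ on $[0,\tau]$. Thus
$\sqrt\lambda/2\le\Lambda\le\sqrt\lambda$.

We treat $p=1$ and $p=2$ together; the latter is needed for
Theorem~\ref{thm:bias}. Let $\psi_t=p\Gamma_t^{p-1}\Gamma'(h_t)$. Then
\begin{equation}\label{eq:split}
\frac{\mathrm d}{\mathrm dt}\Gamma_t^p
=\lambda_t\langle\psi_t,\hat m_t-m_*-h_t\rangle
+\lambda_t\langle\psi_t,\delta_{X_t}-\hat m_t\rangle.
\end{equation}
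Set $u_t=[\Gamma'(h_t)]$ if $p=1$, and $u_t=\sqrt{\Gamma_t}$ if $p=2$. Write
$u=u_0$. In both cases $u_t$ is a $C$-Lipschitz function of $h_t$, so
$\|u_t-u\|_8\le C\sigma$. By \eqref{eq:diss}, the first bracket in
\eqref{eq:split} is at most $-\Gamma_t^p-cu_t^{2p}$. Its expectation is therefore
at most $-\E\Gamma_t^p-cu^{2p}+C\sigma^{2p}$.

For the second bracket, \eqref{eq:conv} gives $[\psi_0]\le Cu^{2p-1}$ and
\[
[\psi_t-\psi_s]\le C(\Gamma_t+\Gamma_s)^{p-1}|h_t-h_s|_*.
\]
So Lemma~\ref{lem:avg} applies with $\omega=C(u+\sigma)^{2p-2}$. Young's
inequality now yields
\[
\frac{\mathrm d}{\mathrm dt}\E\Gamma_t^p\le\lambda_t\bigl(-\E\Gamma_t^p-cu^{2p}
+Cu^{2p-1}e^{-ct}S+C\sigma^{2p}\bigr).
\]
Integrating, for $t\le\tau$,
\begin{equation}\label{eq:int}
e^{\Lambda_t}\E\Gamma_t^p\le\Gamma_0^p-c\Lambda_tu^{2p}+C\lambda u^{2p-1}S
+C\Lambda_t\sigma^{2p}.
\end{equation}
At $t=\tau$ we use $\lambda S\le2\Lambda\sigma$ and Young's inequality again. For
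$t\le\tau$ and $p=1$ we use $u\le CS$. The results are
\begin{equation}\label{eq:block}
\E\Gamma_\tau^p\le e^{-\Lambda}\Gamma_0^p+C\Lambda\lambda^pS^{2p},\qquad
\E\Gamma_t\le e^{-\Lambda_t}\Gamma_0+C\lambda S^2.
\end{equation}

\step{Step 3: Moments}
The measure $h_\tau$ is a convex combination of $h_0$, with weight
$e^{-\Lambda}$, and of the $\delta_{X_s}-m_*$. Jensen's inequality and
\eqref{eq:w1} give
\begin{equation}\label{eq:hx}
\begin{aligned}
\E|h_\tau|_*^{2p}&\le e^{-\Lambda}|h_0|_*^{2p}
+C\Lambda\bigl(1+R^{2p}+\sqrt\lambda S^{2p}\bigr),\\
\E|X_\tau|^{2p}&\le C\bigl(1+R^{2p}+\sqrt\lambda S^{2p}\bigr).
\end{aligned}
\end{equation}
Let $\mathcal U_t=A\Gamma_t^p+|h_t|_*^{2p}+\sqrt{\lambda_t}|X_t|^{2p}$. Since
$R^2\le2M\Gamma_0$, there is $C_1$, independent of $A$, such that
\[
\E\mathcal U_\tau\le e^{-\Lambda}\bigl(A\Gamma_0^p+|h_0|_*^{2p}\bigr)
+C_1\Lambda\bigl(1+\Gamma_0^p+(A\lambda+\sqrt\lambda)S^{2p}\bigr).
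\]
Take $A=8C_1$. Then take $\lambda_0\le1/4$ so small that
\[
C_1(A\lambda+\sqrt\lambda)S^{2p}\le\tfrac18\bigl(1+|X_0|^{2p}+|h_0|_*^{2p}\bigr).
\]
We obtain $\E\mathcal U_\tau\le e^{-\Lambda/2}\mathcal U_0+C\Lambda$.

Define $T_0=0$ and $T_{k+1}=T_k+\lambda_{T_k}^{-1/2}$. The estimates above apply
on each $[T_k,T_{k+1}]$, with $\lambda_{T_k}$ in place of $\lambda$. Hence
$\E\mathcal U_{T_k}\le e^{-\Lambda_{T_k}/2}\mathcal U_0+C$. By \eqref{eq:hx},
$\E|X_{T_{k+1}}|^{2p}\le C(1+\E\mathcal U_{T_k})$. Using \eqref{eq:w1} inside each
window, we conclude that
\begin{equation}\label{eq:S}
\E S_t^{2p}\le C\bigl(1+e^{-\Lambda_t/2}S_0^{2p}\bigr)\qquad(t\ge0).
\end{equation}

\step{Step 4: Conclusion}
Iterate \eqref{eq:block} and insert \eqref{eq:S}. For $p=1$ and all $t$,
\[
\E\Gamma_t\le e^{-\Lambda_t}\Gamma_0
+CS_0^2\Bigl(\lambda_t+\int_0^te^{\Lambda_s-\Lambda_t}\lambda_s^2\dd s\Bigr).
\]
The bracket equals $\varepsilon_t$, because $\lambda_s=\lambda e^{-\gamma\Lambda_s}$.
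The choice $N=0$ gives the first claim. General $N$ gives the bound on
$\E N(h_t)$. The bound on $\E v(h_t)$ follows from $v(h)\le G(2h)$ and
$G(2\,\cdot)\in\mathcal C_{4M}$.

For the entropy, apply \eqref{eq:ent} with $m=m_*$ and
$|\beta_s|^2\le2MG(h_s)$. Put $a_t=e^{-\Lambda_t}+\varepsilon_t$. The function
$e^{\Lambda_t}a_t$ is nondecreasing, so $a_s\le e^{\lambda(t-s)}a_t$ for $s\le t$.
For $\lambda_0\le c/2$, the right side of \eqref{eq:ent} is then at most
$Ca_tS_0^2$. \qed

\medskip
For constant $\lambda$, the same iteration gives
\begin{equation}\label{eq:lyap}
\E\Gamma_t^p\le e^{-\lambda t}\Gamma_0^p
+C\lambda^p\bigl(1+e^{-\lambda t/2}S_0^{2p}\bigr).
\end{equation}
This holds for all $t$ when $p=1$, and for $t\in\tau\mathbb N$ when $p=2$.

\section{Proof of Theorem~\ref{thm:erg}}\label{sec:erg}

\emph{Step 1: Existence and stationary moments.}
Equip $\mathcal P_2$ with $W_1$. The Girsanov density of $X-X_0$ with respect to
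Wiener measure is continuous in probability in the initial state. By Scheff\'e's
lemma it is continuous in $L^1$, so the process is Feller. By \eqref{eq:S},
$\E|X_t|^2$ and $\E\int|y|^2m_t(\mathrm dy)$ are bounded in time. The laws are
therefore tight, and the Krylov--Bogoliubov argument gives a stationary measure.

Let $P$ be any stationary measure. By \eqref{eq:S},
\[
\int\min(S^4,n)\dd P\le\int\min\bigl(C+Ce^{-\lambda t/2}S^4,n\bigr)\dd P.
\]
Let $t\to\infty$ and then $n\to\infty$, and use \eqref{eq:lyap}. We get
\begin{equation}\label{eq:Pmom}
\int S^4\dd P\le C,\qquad\int\Gamma^2\dd P\le C\lambda^2.
\end{equation}
These two constants are still polynomial in the data.

\step{Step 2: The distance}
Let $N(h)=G(2h)+G(-2h)$, an even element of $\mathcal C_{8M}$. For
$\theta\in[0,1]$ and $h,e\in\mathcal M_0$, \eqref{eq:coco} and convexity give
\begin{equation}\label{eq:key}
\begin{aligned}
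[G'(h+\theta e)-G'(h)]^2&\le2M\theta\,\mathcal B_G(h+e,h)\\
&\le2M\theta\bigl(G(h+e)+G(h-e)\bigr)\le2M\theta\bigl(N(h)+N(e)\bigr).
\end{aligned}
\end{equation}
Define the gauge $|e|_\lambda=\inf\{r>0:N(e/r)\le\lambda\}$. It is homogeneous, and
$|e|_\lambda\le\max(1,N(e)/\lambda)$.

For a state $z=(x,h)$, put $\mathcal V(z)=S^2+N(2h)/\lambda\le CS^2/\lambda$. Apply
\eqref{eq:S}, and \eqref{eq:lyap} with the test functional $N(2\,\cdot)/(32M)$.
Since $G\le N\le N(2\,\cdot)$, there is $C_0\ge1$ such that
\begin{equation}\label{eq:V}
\E\mathcal V(z_t)\le C_0\bigl(1+e^{-\lambda t/2}\mathcal V(z_0)\bigr).
\end{equation}
For a pair of states, and $L\ge1$ to be chosen, set
\[
\mathsf V=\mathcal V(z)+\mathcal V(z'),\qquad
\mathsf d=\min\Bigl(1,\ \mathbf 1_{x\ne x'}+L\sqrt{|h-h'|_\lambda\mathsf V}\Bigr).
\]

\step{Step 3: The coupling}
Let $X$ and $X'$ be solutions started from $z$ and $z'$. Put
$\tilde X_t=X_t+(1-t)_+(x'-x)$. Let $\tilde h$ solve
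$\mathrm d\tilde h_t=\lambda(\delta_{\tilde X_t}-m_*-\tilde h_t)\dd t$ with
$\tilde h_0=h'$. Then $\tilde X$ solves \eqref{eq:si} from $z'$ with the additional
drift
\[
\beta_t=\nabla V(m_*+\tilde h_t,\tilde X_t)-\nabla V(m_*+h_t,X_t)
-\mathbf 1_{t<1}(x'-x).
\]
By Girsanov's theorem, the path laws satisfy
$H(\Law\tilde X|\Law X')\le\frac12\E\int_0^\infty|\beta|^2$.

Couple $\tilde X$ and $X'$ maximally on $[0,T]$, where $T\ge1$, and call success
the event that they agree. This couples $z_T$ and $z'_T$, measurably in $(z,z')$.
Let $\mathsf d_T$ and $\mathsf V_T$ be the resulting values. We choose $\lambda T$
to be a large constant. Then \eqref{eq:V} gives
\begin{equation}\label{eq:c0}
\E\mathsf V_T\le2C_0+\mathsf V/4 .
\end{equation}

Suppose first that $\mathsf d<1$. Then $x=x'$, $r=|h-h'|_\lambda<1$, and
$\tilde h_t-h_t=e^{-\lambda t}(h'-h)$. Apply \eqref{eq:key} with $e=(h'-h)/r'$ and
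$\theta=r'e^{-\lambda t}$, and let $r'\downarrow r$. With \eqref{eq:V},
\[
\E\int_0^\infty|\beta|^2\le2Mr\int_0^\infty e^{-\lambda t}(\E N(h_t)+\lambda)\dd t
\le Cr\mathsf V.
\]
By Pinsker's inequality, failure has probability at most $C_2\sqrt{r\mathsf V}$,
even for $T=\infty$. Take $L=8\max(C_2,1)$. On success the positions agree at time
$T$, and the gauge is multiplied by $e^{-\lambda T}$. For $\lambda T$ large, we get
\begin{equation}\label{eq:c1}
\E\mathsf d_T\le\mathsf d/8+Le^{-\lambda T/2}\sqrt{r\E\mathsf V_T}\le\mathsf d/4.
\end{equation}

Suppose next that $\mathsf V\le8C_0$. Linear growth and \eqref{eq:S} give
$\E\int_0^1|\beta|^2\le C$. The measure $e=\tilde h_1-h_1$ differs from
$e^{-\lambda}(h'-h)$ by at most $\lambda|x-x'|$ in norm. Moreover
$N(h'-h)\le\lambda\mathsf V$ by convexity, and $\sqrt N$ is Lipschitz. Hence
$N(e)\le C\lambda$.

For $t\ge1$ we have $\tilde h_t-h_t=e^{-\lambda(t-1)}e$. So \eqref{eq:key} and
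\eqref{eq:V} give $\E\int_1^\infty|\beta|^2\le C$. The Bretagnolle--Huber
inequality states that two laws with relative entropy $H$ have overlap at least
$\frac12e^{-H}$. Success therefore has probability at least $2\eta$, for some
$\eta>0$ independent of $\lambda$ and $T$. On success,
$|h_T-h_T'|_\lambda\le Ce^{-\lambda T}$. For $\lambda T$ large,
\begin{equation}\label{eq:c2}
\E\mathsf d_T\le1-2\eta+CLe^{-\lambda T/2}\le1-\eta.
\end{equation}

\step{Step 4: Contraction}
As in \cite{HMS}, let $\mathsf D^2=\mathsf d\,(1+\eta\mathsf V/(2C_0))$. By
Cauchy--Schwarz and \eqref{eq:c0},
\[
(\E\mathsf D_T)^2\le\E\mathsf d_T\,\bigl(1+\eta+\eta\mathsf V/(8C_0)\bigr).
\]
If $\mathsf d<1$, this is at most $\mathsf D^2/2$ by \eqref{eq:c1}. If
$\mathsf d=1$ and $\mathsf V\le8C_0$, it is at most $(1-\eta^2)\mathsf D^2$ by
\eqref{eq:c2}. If $\mathsf d=1$ and $\mathsf V>8C_0$, it is at most
$\frac{1+2\eta}{1+4\eta}\mathsf D^2$. Repeating the coupling therefore gives
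$\E\mathsf d_{nT}\le\E\mathsf D_{nT}\le Ce^{-cn}\sqrt{\mathsf V}$.

Given $t$, take $n=\lfloor t/(2T)\rfloor$ and use the maximal coupling on the
whole half-line after time $nT$. Its conditional failure probability is at most
$\mathsf d_{nT}$. Thus the positions agree on $[t/2,\infty)$ outside an event of
probability at most $C\lambda^{-1/2}(S+S')e^{-c\lambda t}$. When they agree,
$h_t-h_t'=e^{-\lambda t/2}(h_{t/2}-h'_{t/2})$. On the exceptional event we use
Cauchy--Schwarz and \eqref{eq:S}. Altogether,
\[
\mathbb W(\Law z_t,\Law z_t')\le C\lambda^{-1/2}(S+S')^2e^{-c\lambda t}.
\]
Integrating $z'$ against a stationary measure and using \eqref{eq:Pmom} proves the
estimate. Uniqueness follows from it. \qed

\section{Proof of Theorem~\ref{thm:bias}}\label{sec:bias}

The bounds \eqref{eq:stat} follow from \eqref{eq:Pmom}, from $v(h)\le G(2h)$, and
from Theorem~\ref{thm:time} for the stationary process as $t\to\infty$.
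Stationarity of the equation for $m_t$ gives $\E m=\rho$. Put $\bar h=\rho-m_*$.

\step{Step 1: Reduction to the conditional drift}
We first recover the lower half of the entropy sandwich of \cite{NWS,Chizat}. By
Jensen's inequality,
\[
H(\rho|\hat\rho)-H(\rho|m_*)
=2\langle G'(\bar h),\rho\rangle+\log\langle e^{-2G'(\bar h)},m_*\rangle
\ge2v(\bar h)\ge0.
\]
Define $w(x)=\E[\nabla G'(h)(X)\mid X=x]-\nabla G'(\bar h)(x)$. By It\^o's formula,
$\rho$ solves $\Delta\rho-\nabla\cdot(b\rho)=0$, with
$b=-2(\nabla V(\rho)+w)\in L^2(\rho)$.

By \cite[Theorem~3.1.2]{BKRS}, a probability solution with $b\in L^2(\rho)$ has a
density with $\sqrt\rho\in H^1$. Moreover $\nabla\rho/\rho=\Pi b$, where $\Pi$ is
the orthogonal projection in $L^2(\rho)$ onto the closure of
$\{\nabla f:f\in C_c^\infty\}$. A cutoff argument shows that $\nabla V(\rho)$
belongs to this closure. Hence $I(\rho|\hat\rho)=4\|\Pi w\|_{L^2(\rho)}^2$, and
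\begin{equation}\label{eq:Hw}
H(\rho|m_*)\le H(\rho|\hat\rho)\le\CLS\|w\|_{L^2(\rho)}^2.
\end{equation}

\step{Step 2: Decorrelation}
Run the stationary process on $[0,\tau]$, and let $s_j=\min(j,\tau)$. Write
$\nabla G'(h_\tau)=\sum_j\xi_j$, where
\[
\xi_0=\nabla G'(h_0),\qquad\xi_j=\nabla G'(h_{s_j})-\nabla G'(h_{s_{j-1}})
\quad(1\le j\le\lceil\tau\rceil).
\]
Let $a_j=\sup_x|\xi_j(x)|$. By \eqref{eq:stat} and \eqref{eq:conv},
$\|a_0\|_4\le C\sqrt\lambda$. By \eqref{eq:stat} and \eqref{eq:w2},
$\|a_j\|_4\le C\lambda$ for $j\ge1$.

Let $\pi_j=\Law(X_\tau\mid\mathcal F_{s_j})$, so that $\E\pi_j=\rho$. Compare
$\pi_j$ successively with $\hat m_{s_j}$, $m_*$ and $\rho$, using \eqref{eq:w3},
\eqref{eq:hat} and \eqref{eq:stat}. This gives
\[
\|\Hel(\pi_j,\rho)\|_4\le C\bigl(e^{-c(\tau-s_j)}+\sqrt\lambda\bigr).
\]
For a bounded vector field $f$, two applications of Cauchy--Schwarz yield
\begin{align*}
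\Bigl|\E[(\xi_j\cdot f)(X_\tau)]-\int\E\xi_j\cdot f\dd\rho\Bigr|
&=\Bigl|\E\int\xi_j\cdot f\dd(\pi_j-\rho)\Bigr|\\
&\le\E\Bigl[a_j\Hel(\pi_j,\rho)\Bigl(2\int|f|^2\dd(\pi_j+\rho)\Bigr)^{1/2}\Bigr]\\
&\le2\|a_j\|_4\|\Hel(\pi_j,\rho)\|_4\|f\|_{L^2(\rho)}.
\end{align*}
The term $j=0$ is at most $C\lambda\|f\|_{L^2(\rho)}$, since
$e^{-c\tau}\le C\sqrt\lambda$. The others sum to at most
$C\lambda(1+\tau\sqrt\lambda)\|f\|_{L^2(\rho)}$. By duality,
\[
\bigl\|\E[\nabla G'(h)(X)\mid X=\cdot\,]-\E\nabla G'(h)\bigr\|_{L^2(\rho)}\le C\lambda.
\]
Thus $\|w\|_{L^2(\rho)}\le C\lambda+J$, and \eqref{eq:Hw} gives the second claim.

\step{Step 3: The term $J$}
Under Assumption~\ref{a:exp}, the linear term $\langle a(x,\cdot),h\rangle$ cancels
in $J$, because $\E h=\bar h$. Jensen's inequality then gives
\[
J\le M_3\bigl(\E N(h)^{(1+\alpha)/2}+N(\bar h)^{(1+\alpha)/2}\bigr)
\le2M_3(\E N(h))^{(1+\alpha)/2}\le CM_3\lambda^{(1+\alpha)/2}.\qed
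\]

\appendix
\section{Energies defined only on probability measures}

The bounds of order $\lambda$ do not require $F$ to extend to signed measures.

\begin{prop}
Suppose that Assumption~\ref{a:F} holds on $\mathcal P_2$ only, with one-sided
derivatives along segments, and that Assumption~\ref{a:lsi} holds. For constant
$\lambda\le\lambda_0$,
\[
\E G(h_t)\le e^{-\lambda t/2}\E G(h_0)+C\lambda\E S_0^2.
\]
Stationary measures exist, and each satisfies $\E v(h)+H(\rho|m_*)\le C\lambda$.
\end{prop}

\begin{proof}
Lemmas~\ref{lem:relax}--\ref{lem:avg} involve only probability measures. We need
a substitute for \eqref{eq:conv}. For $\eta<1/2$ and
$(s,r)\in[0,1]\times(-\eta,\eta)$, put
\[
g(s,r)=F\bigl((1-2\eta)(m_*+sh)+(\eta+r)\delta_y+(\eta-r)\delta_{y'}\bigr).
\]
This function is convex and $C^{1,1}$, with $\partial_r^2g\le M|y-y'|^2$. So
$(\partial_s\partial_rg)^2\le M|y-y'|^2\partial_s^2g$ almost everywhere. Integrate
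in $s$, use Cauchy--Schwarz and let $\eta\to0$. We obtain $[G'(h)]^2\le Mv(h)$.

Since also $v\ge G$, \eqref{eq:diss} can be replaced by
\[
\langle G'(h),\hat m-m_*-h\rangle\le-\tfrac12G(h)-\tfrac1{2M}[G'(h)]^2.
\]
Run Step 2 of the proof of Theorem~\ref{thm:time} with $\Gamma=G$ and $p=1$, so
that $u=R$. Keeping half of the negative term in \eqref{eq:int}, we find
\[
\E G(h_\tau)\le e^{-\Lambda/2}G(h_0)-c\Lambda R^2+C\Lambda\sigma^2.
\]
In Step 3, the term $-Ac\Lambda R^2$ absorbs the terms in $R^2$ from
\eqref{eq:hx} once $A$ is large. As $R\le M|h_0|_*$, \eqref{eq:S} follows for
$p=1$. Iterating as in Step 4 gives the first claim.

Existence and the stationary bound $\E S^2\le C$ follow as in
Section~\ref{sec:erg}. At stationarity $\frac{\mathrm d}{\mathrm dt}\E G(h_t)=0$.
Lemma~\ref{lem:avg} at $t=\tau$ therefore gives
\[
\E v=\E\langle G'(h),\delta_X-m_*\rangle\le\E\langle G'(h),\delta_X-\hat m\rangle
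\le C\E[R\sigma+\sigma^2]\le\tfrac12\E v+C\lambda.
\]
Finally, \eqref{eq:ent} with $m=m_*$ and $t\to\infty$ yields
$H(\rho|m_*)\le C\E v$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABCK} A.~Alfonsi, V.~Bally, L.~Caramellino and A.~Kohatsu-Higa. Ergodic
approximation for the invariant distribution: an abstract framework for
law-dependent dynamics. arXiv:2606.28067.
\bibitem{AG} S.~Allmeier and N.~Gast. Computing the bias of constant-step
stochastic approximation with Markovian noise. arXiv:2405.14285.
\bibitem{AC} J.~Altschuler and S.~Chewi. Shifted composition I: Harnack and
reverse transport inequalities. arXiv:2311.14520.
\bibitem{BLRW} Y.~Bai, M.~Lauri\`ere, Z.~Ren and S.~Wang. Self-fictitious-play for
potential monotone ergodic mean-field games. arXiv:2608.15258.
\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and geometry of
Markov diffusion operators}. Springer, 2014.
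\bibitem{BLR} M.~Bena\"im, M.~Ledoux and O.~Raimond. Self-interacting diffusions.
\emph{Probab. Theory Relat. Fields} 122:1--41, 2002.
\bibitem{BR} M.~Bena\"im and O.~Raimond. Self-interacting diffusions IV: rate of
convergence. \emph{Electron. J. Probab.} 16:1815--1843, 2011.
\bibitem{BMP} A.~Benveniste, M.~M\'etivier and P.~Priouret. \emph{Adaptive
algorithms and stochastic approximations}. Springer, 1990.
\bibitem{BKRS} V.~Bogachev, N.~Krylov, M.~R\"ockner and S.~Shaposhnikov.
\emph{Fokker--Planck--Kolmogorov equations}. AMS, 2015.
\bibitem{BKS} O.~Butkovsky, A.~Kulik and M.~Scheutzow. Generalized couplings and
ergodic rates for SPDEs and other Markov models. \emph{Ann. Appl. Probab.}
30:1--39, 2020.
\bibitem{CP} J.-F.~Chassagneux and G.~Pag\`es. Computing the invariant distribution
of McKean--Vlasov SDEs by ergodic simulation. arXiv:2406.13370.
\bibitem{Chizat} L.~Chizat. Mean-field Langevin dynamics: exponential convergence
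and annealing. \emph{Trans. Mach. Learn. Res.}, 2022.
\bibitem{DJL} K.~Du, Y.~Jiang and J.~Li. Empirical approximation to invariant
measures for McKean--Vlasov processes: mean-field interaction vs
self-interaction. \emph{Bernoulli} 29:2492--2518, 2023.
\bibitem{DRSW} K.~Du, Z.~Ren, F.~Suciu and S.~Wang. Self-interacting approximation
to McKean--Vlasov long-time limit: a Markov chain Monte Carlo method.
arXiv:2311.11428.
\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda. \emph{Dirichlet forms and
symmetric Markov processes}, 2nd ed. De Gruyter, 2011.
\bibitem{HMS} M.~Hairer, J.~Mattingly and M.~Scheutzow. Asymptotic coupling and a
general form of Harris' theorem with applications to stochastic delay equations.
\emph{Probab. Theory Relat. Fields} 149:223--259, 2011.
\bibitem{HRSS} K.~Hu, Z.~Ren, D.~\v Si\v ska and \L.~Szpruch. Mean-field Langevin
dynamics and energy landscape of neural networks. \emph{Ann. Inst. Henri
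Poincar\'e Probab. Stat.} 57:2043--2065, 2021.
\bibitem{NWS} A.~Nitanda, D.~Wu and T.~Suzuki. Convex analysis of the mean field
Langevin dynamics. \emph{Proc. Mach. Learn. Res.} 151:9741--9757, 2022.
\bibitem{ZHCX} Y.~Zhang, D.~Huo, Y.~Chen and Q.~Xie. Prelimit coupling and
steady-state convergence of constant-stepsize nonsmooth contractive SA.
arXiv:2404.06023.
\end{thebibliography}

\end{document}
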